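\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[width=6.3in,height=8.7in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Os}{\mathscr{O}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homs}{\mathcal{H}om}
\newcommand{\End}{\operatorname{End}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Todd}{\Td_\sigma(X/Y)}
\newcommand{\con}{\mathbin{\lrcorner}}

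\title{Todd class via the derivative of the exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yu's theorem, which expresses Grivaux's quantized
cycle class as a generalized Todd class when a second-order obstruction
vanishes. The proof differentiates an exponential and takes a trace. It also
gives a closed formula for the class when the obstruction does not vanish.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gr}, following Kashiwara, Grivaux attached a \emph{quantized cycle
class} $q_\sigma(X)\in\bigoplus_k H^k(X,\wedge^kN^\vee)$ to a closed embedding
$i:X\hookrightarrow Y$ of complex manifolds, with normal bundle $N$, and a
holomorphic splitting $\sigma$ of its normal sequence. The class compares the
Hochschild--Kostant--Rosenberg (HKR) isomorphism with Grothendieck--Verdier
duality, and Grivaux asked for a geometric expression of it. Yu \cite{Yu} showed
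that it is a generalized Todd class $\Todd$ provided that a certain class
$\gamma_\sigma$ vanishes. His proof builds a Koszul resolution over the formal
neighborhood, finds its linear terms by an induction on trees and a recursion for
Bernoulli numbers, and sums a perturbation series. Calaque and Grivaux \cite{CG}
found a second proof. They show that $N[-1]$ is a Lie algebra in the derived
category when $\gamma_\sigma=0$, describe its enveloping algebra by means of a
categorical Poincar\'e--Birkhoff--Witt theorem and a formula for the product, and
recognize $q_\sigma(X)$ from a characterization of the Duflo element.

Here we prove Yu's theorem by a direct calculation in an ordinary associative
ring. We need no model of the formal neighborhood, no Lie structure on $N[-1]$, no
enveloping algebra and no identity between Bernoulli numbers. Let
$s:N\to TY|_X$ be the splitting, $p:TY|_X\to N$ the projection, and $R$ the
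Atiyah class of $TY$ in the normal directions. The calculation gives, for
\emph{every} $\sigma$,
\begin{equation}\label{eq:main}
  q_\sigma(X)=\det\Bigl(p\circ\frac{1-e^{-R}}{R}\circ s\Bigr)^{-1}.
\end{equation}
The hypothesis $\gamma_\sigma=0$ enters only at the end, to simplify the powers of
a $2\times2$ block matrix. We have not found \eqref{eq:main} in the literature for
$\gamma_\sigma\neq0$.

The guiding idea is due to Markarian \cite{Ma}, who treated the diagonal embedding
(see also \cite{Ra}, \cite{KP}), and it underlies \cite{CG} as well: the cycle
class is killed by the Atiyah class, so it behaves like an invariant volume form
in exponential coordinates. Lemma~\ref{lem:comm} is adapted from the proof of
\cite[Theorem 1]{Ma}. Lemma~\ref{lem:HKR} is the known HKR theorem of \cite{AC}
and \cite{Gr}, which we reprove. Equation \eqref{eq:ode} is a differential form of
the recursion summed at the end of \cite[\S4]{Yu}. The simplification has two
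sources. We compute with natural transformations of the functor $i_*$ and with the
whole Atiyah class of $Y$, whose commutation rule holds with no hypothesis. We then
use only the trace of the invariance condition, which turns out to be Jacobi's
formula for the derivative of a determinant.

Section~\ref{sec:prelim} fixes notation and lists the standard facts about Atiyah
classes that we use. In \S\ref{sec:exp} we write the HKR isomorphism as an
exponential and differentiate it. The main result, Theorem~\ref{thm:main}, is
stated and proved in \S\ref{sec:Todd}. In \S\ref{sec:gamma} we look at what
happens when $\gamma_\sigma\ne0$.

\section{Preliminaries}\label{sec:prelim}

Let $d$ be the codimension of $X$ and $\Is$ its ideal sheaf. No compactness is
assumed. We write $D(X)$ for the derived category of $\Os_X$-modules, and $i^*$,
$i^!$ for the derived functors. A \emph{graded bundle} is a bounded complex of
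holomorphic vector bundles with zero differential. A morphism $F\to G$ of graded
bundles in $D(X)$ is a Dolbeault class of total degree $0$ with values in
$\Homs(F,G)$. The Koszul sign rule is used throughout. The morphism $G\to G'[1]$
attached to an extension $0\to G'\to\widetilde G\to G\to0$ is the projection from
the cone $G'[1]\oplus\widetilde G\simeq G$.

\subsection{Exterior algebra of the conormal bundle}

The splitting $\sigma$ gives $TY|_X=N\oplus TX$. Dually, put
\[
  W=\Omega_Y|_X[1]=E\oplus E',\qquad E=N^\vee[1],\quad E'=\Omega_X[1],
\]
with projections $\pi:W\to E$, $\pi':W\to E'$ and inclusion $\iota:E\to W$. Let
\[
  A=S(E)=\bigoplus_{k=0}^dA_k,\qquad A_k=\wedge^kN^\vee[k],\qquad
  \omega=A_d^\vee=\wedge^dN[-d].
\]
A local holomorphic frame $\xi^1,\dots,\xi^d$ of $E$ is a system of odd generators
of $A$. With $\partial_j=\partial/\partial\xi^j$, define
\[
  \delta=\sum_j\xi^j\otimes\partial_j:A\to E\otimes A,\qquad
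  \kappa:E\otimes A\to A,\quad \kappa(\xi\otimes f)=\xi f .
\]
Both $\delta$ and $\epsilon=\kappa\delta$ are derivations of degree $0$, and
$\epsilon$ is multiplication by $k$ on $A_k$.

Let $\mathcal H=\Hom_{D(X)}(\Os_X,A)=\bigoplus_kH^k(X,\wedge^kN^\vee)$. For vector
bundles $V$ and $V'$, we call an element of
$\bigoplus_kH^k(X,\wedge^kN^\vee\otimes\Homs(V,V'))$ a \emph{matrix}. It defines an
$A$-linear morphism $V[1]\otimes A\to V'[1]\otimes A$ in $D(X)$. Locally, a
Dolbeault representative is an ordinary matrix over the commutative ring
$\bigoplus_k\mathcal A^{0,k}(\wedge^kN^\vee)$, whose elements are even. Products,
transposes, traces and determinants therefore obey the usual rules.

\subsection{Atiyah class}

For a perfect complex $G$ on $Y$, the Atiyah class
$\at_G:G\to\Omega_Y[1]\otimes G$ is attached to the extension of $G$ by
$\Omega_Y\otimes G$ given by the $\Os_Y$-module structure
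\begin{equation}\label{eq:jets}
  f\cdot(g,g')=(fg,\;fg'+df\otimes g)\qquad\text{on }G\oplus(\Omega_Y\otimes G).
\end{equation}
We use three standard facts.
\begin{enumerate}
\item[(A1)] The class $\at_G$ is natural for morphisms of $D(Y)$, and
$\at_{G'\otimes G}=\at_{G'}\otimes1+(\tau\otimes1)(1\otimes\at_G)$, where $\tau$
interchanges $G'$ and $\Omega_Y[1]$ \cite[\S1.1]{Ma}.
\item[(A2)] For a vector bundle $V$, the class $\at_V$ is represented by
$[\dbar,\nabla]$ for any smooth $(1,0)$-connection $\nabla$ \cite[(1.3.1)]{Ka}. In
particular it is compatible with restrictions and direct sums, and
$\at_{V^\vee}=-(\at_V)^t$.
\item[(A3)] The class $\at_{TY}\in H^1(Y,\Homs(TY\otimes TY,TY))$ is symmetric in
its two arguments \cite[(2.1.1)]{Ka}.
\end{enumerate}

Define the matrix $R\in H^1(X,N^\vee\otimes\End(TY|_X))$ by restricting $\at_{TY}$
to $X$ and its first argument to $s(N)$. On $TY|_X=N\oplus TX$ it has the form
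\begin{equation}\label{eq:block}
  R=\begin{pmatrix}R^\bot&R_N\\ R^\top&0\end{pmatrix},
\end{equation}
where $R_N$ is $\at_N$, viewed in $H^1(X,N^\vee\otimes\Homs(TX,N))$. Indeed, the
first column defines $R^\bot$ and $R^\top$, which are the classes of $R_2^\bot$ and
$R_2^\top$ in \cite{Yu}. By (A3), the second column is the part of $\at_{TY}$ with
first argument in $TX$ and second argument in $N$. By (A2), this is the restriction
of $\at_{N\oplus TX}=\at_N\oplus\at_{TX}$ to $N$.

Up to sign, Yu's class $\gamma_\sigma\in H^2(X,(N^\vee)^{\otimes3}\otimes N)$ is
the cup product of $R_N$ and $R^\top$, contracted along $TX$. Wedging two of its
factors $N^\vee$ gives the matrix product $\pm R_NR^\top$. Hence
\begin{equation}\label{eq:tame}
  \gamma_\sigma=0\quad\Longrightarrow\quad R_NR^\top=0 .
\end{equation}

\section{Exponential of the Atiyah class}\label{sec:exp}

For a graded bundle $V$ on $X$, let $U(V)$ be the vector space of families of
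morphisms
\[
  u_F:i_*F\to i_*(V\otimes F)\quad\text{in }D(Y),
\]
indexed by the graded bundles $F$ and natural for all morphisms $F\to F'$ of
$D(X)$. A morphism $\phi:V\to V'$ of $D(X)$ acts on $U(V)$, and there is an
associative product $U(V_1)\times U(V_2)\to U(V_1\otimes V_2)$:
\[
  \phi(u)_F=i_*(\phi\otimes1_F)\circ u_F,\qquad
  (u\cdot v)_F=u_{V_2\otimes F}\circ v_F .
\]
Naturality of $u$ gives $\phi(u)\cdot\psi(v)=(\phi\otimes\psi)(u\cdot v)$.
Consequently the multiplication of $A$ makes $U(A)$ an associative
$\mathbb C$-algebra and $U(V\otimes A)$ a bimodule over it. We write these products
by juxtaposition. For the same reason, matrices act by bimodule maps and
$\delta:U(A)\to U(E\otimes A)$ is a derivation. We regard $U(V)$ as a subspace of
$U(V\otimes A)$ by means of $1\in A$.

Since $\Omega_Y[1]\otimes i_*F=i_*(W\otimes F)$, the morphisms
$\alpha_F=\at_{i_*F}$ define an element $\alpha\in U(W)$. Put
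\[
  \eta=\pi(\alpha)\in U(E),\qquad x=\kappa(\eta)\in U(A_1)\subset U(A).
\]
Then $\delta(x)=\eta$ and $x^{d+1}=0$, so $e^x\in U(A)$ is defined.

Push \eqref{eq:jets} out along $\pi'$ and along $\pi$. The first gives
$\pi'(\alpha)_F=i_*(\at_F)$. The second shows that $\eta_F$ is attached to the
extension
\[
  \sigma^*F=F\oplus(N^\vee\otimes F),\qquad
  f\cdot(g,g')=(fg,\;fg'+\pi(df)\otimes g),
\]
which is the pullback of $F$ to the first-order neighborhood of $X$. The quotient
map $r:\Os_Y\to i_*\Os_X$ lifts to $\sigma^*\Os_X$ by $f\mapsto f\cdot(1,0)$, so
\begin{equation}\label{eq:kill}
  \eta_{\Os_X}\circ r=0 .
\end{equation}

\begin{lemma}[HKR isomorphism]\label{lem:HKR}
The morphism $i^*i_*F\to A\otimes F$ adjoint to $(e^x)_F$ is an isomorphism. Thus,
for graded bundles $F$ and $G$, every morphism $i_*F\to i_*G$ in $D(Y)$ equals
$i_*\phi\circ(e^x)_F$ for a unique $\phi:A\otimes F\to G$ in $D(X)$.
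\end{lemma}

\begin{proof}
The first assertion is local, and it implies the second by adjunction. Choose local
equations $z^1,\dots,z^d$ of $X$, let $\xi^j$ be their classes in $E$, and
trivialize $F=\Os_X\otimes_{\mathbb C}F_0$. The Koszul complex
$K=\Os_Y\otimes_{\mathbb C}\mathbb C[\xi]\otimes_{\mathbb C}F_0$, with differential
$\sum z^j\partial_j$, is a free resolution of $i_*F$. The adjoint of the reduction
\[
  h=\textstyle\sum_k h_k:K\to K/\Is K=i_*(A\otimes F)
\]
is an isomorphism, so it suffices to show that $h$ represents $(e^x)_F$.

Map $K$ to the cone $(E\otimes A\otimes F)\oplus\sigma^*(A\otimes F)$,
$\Os_Y$-linearly, by sending $g\in\mathbb C[\xi]\otimes F_0$ to
$(\delta g,(g,0))$. This is a chain map, because
$\sum_j z^j\cdot(\partial_jg,0)=(0,\delta g)$ and the $z^j$ kill the first summand.
Hence $\eta_{A\otimes F}\circ h=\delta\circ h$. Applying $\kappa$ gives
$\kappa\circ\eta_{A_{k-1}\otimes F}\circ h_{k-1}=k\,h_k$. Since $h_0$ represents
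the identity, $h_k$ represents $(x^k)_F/k!$.
\end{proof}

From now on let $a=-R^t$, a matrix acting on $W\otimes A$. By (A2), it is the
Atiyah class of $\Omega_Y$ in the normal directions.

\begin{lemma}\label{lem:comm}
We have $x\alpha-\alpha x=a(\alpha)$ in $U(W\otimes A)$.
\end{lemma}

\begin{proof}
Let $G=i_*F$. Naturality of the Atiyah class, applied to the morphism $\at_G$
itself, gives
\[
  (\alpha\cdot\alpha)_F=\at_{\Omega_Y[1]\otimes G}\circ\at_G
  =(1\otimes\at_G)\circ\at_G .
\]
Expanding the middle term by (A1), we get
$\alpha\cdot\alpha=b(\alpha)+\tau(\alpha\cdot\alpha)$ in $U(W\otimes W)$, where
$b=i^*\at_{\Omega_Y[1]}$. Now apply the map $W\otimes W\to W\otimes A$,
$w\otimes w'\mapsto\pi(w)\,(w'\otimes1)$. It takes the three terms to $x\alpha$,
$a(\alpha)$ and $\alpha x$ respectively.
\end{proof}

Let $\varphi(z)=(1-e^{-z})/z=\int_0^1e^{-tz}\,dt$, and define two matrices acting
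on $E\otimes A$ by
\begin{equation}\label{eq:JM}
  J=\pi\,\varphi(a)\,\iota,\qquad M=\pi\,e^{-a}\,\iota\,J^{-1}.
\end{equation}
The inverse exists because $J-1$ is nilpotent.

\begin{proposition}\label{prop:L}
We have $(\eta\,e^x)_\omega=L(e^x)_\omega$, where $L=M\delta+\ell:A\to E\otimes A$
and $\ell$ is multiplication by an element of $\Hom_{D(X)}(\Os_X,E\otimes A)$.
\end{proposition}

\begin{proof}
Since $a$ is a bimodule map, Lemma~\ref{lem:comm} gives
$(\ad x)^k\alpha=a^k(\alpha)$, and so $e^{-tx}\alpha\,e^{tx}=e^{-ta}(\alpha)$.
Multiply on the left by $e^x$ and apply $\pi$:
\[
  e^{(1-t)x}\,\eta\,e^{tx}=\pi e^{-ta}(e^x\alpha).
\]
Both sides are polynomials in $t$. We evaluate at $t=1$, and we also integrate,
using the formula $\delta(e^x)=\int_0^1e^{(1-t)x}\delta(x)e^{tx}\,dt$, which holds
for any derivation. This gives
\[
  \eta\,e^x=\pi e^{-a}(e^x\alpha),\qquad \delta(e^x)=\pi\varphi(a)(e^x\alpha).
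\]
By \eqref{eq:JM}, the matrix $\pi e^{-a}-M\pi\varphi(a)$ vanishes on $E\otimes A$,
so it has the form $M'\pi'$. Therefore
\[
  \eta\,e^x=M\delta(e^x)+M'\bigl(e^x\,\pi'(\alpha)\bigr).
\]
As $\omega$ is invertible, $\at_\omega=\lambda\otimes1_\omega$ for some
$\lambda:\Os_X\to E'$. Since $\pi'(\alpha)_\omega=i_*(\at_\omega)$, naturality of
$e^x$ gives $(e^x\,\pi'(\alpha))_\omega=(\lambda\otimes1_A)(e^x)_\omega$. Take
$\ell=M'(\lambda\otimes1_A)$.
\end{proof}

\section{Generalized Todd class}\label{sec:Todd}

We first recall the objects to be computed. Identify $A^\vee$ with
$\bigoplus_k\wedge^kN[-k]$ by letting a polynomial $\beta$ in the $\partial_j$ act
as $f\mapsto(\beta f)|_{\xi=0}$. The usual contraction
$\xi^j\con\beta=[\xi^j,\beta]$ makes $A^\vee$ an $A$-module and gives an
isomorphism $A\otimes\omega\simeq A^\vee$. The transpose of multiplication by
$\xi^j$ is $-\xi^j\con$.

Grothendieck--Verdier duality provides an isomorphism
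$i^!G\simeq i^*G\otimes\omega$, natural in the perfect complex $G$
(\cite[III.7]{Ha}, \cite[\S5]{Gr}). Let $\can:i_*\omega\to\Os_Y$ be the counit for
$G=\Os_Y$. On a local Koszul resolution of $i_*\omega$, it pairs the part of degree
$d$ in $\xi$ with $\omega$; this fixes its sign. For a graded bundle $F$,
Lemma~\ref{lem:HKR} now gives two isomorphisms, both natural in $F$:
\begin{align*}
  I_T:\Hom_{D(Y)}(i_*F,i_*\Os_X)&\simeq\Hom_{D(X)}(A\otimes F,\Os_X)
     =\Hom_{D(X)}(F,A^\vee),\\
  I_{GV}:\Hom_{D(Y)}(i_*F,i_*\Os_X)&\simeq\Hom_{D(X)}(F,i^*i_*\Os_X\otimes\omega)
     \simeq\Hom_{D(X)}(F,A^\vee).
\end{align*}
The first amounts to the dual HKR isomorphism $i^!i_*\Os_X\simeq A^\vee$ of
\cite{Gr}, written in terms of powers of $\eta$ (compare \cite[\S4]{CG}). Put
\[
  c=r\circ\can:i_*\omega\to i_*\Os_X .
\]
The \emph{quantized cycle class} is the element $q_\sigma(X)\in\mathcal H$ such
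that $I_T(c):\omega\to A^\vee$ is contraction with $q_\sigma(X)$
\cite[Definition 5.1]{Gr}. (Other conventions for shifts and contractions change
its components by universal signs.) Yu states his theorem for the automorphism
$q_\sigma=I_T\circ I_{GV}^{-1}$ of $H^\bullet(X,\wedge^\bullet N)$ obtained by
taking $F=\Os_X[-n]$, $n\in\mathbb Z$; see Remark~\ref{rem:Yu}. We treat both
formulations. His generalized Todd class is
\[
  \Todd=\det\Bigl(\frac{R^\bot}{1-e^{-R^\bot}}\Bigr)\in\mathcal H .
\]

\begin{theorem}\label{thm:main}
Let $X\hookrightarrow Y$ be a closed embedding of complex manifolds and $\sigma$ a
holomorphic splitting of its normal sequence. Then:
\begin{enumerate}
\item On $H^\bullet(X,\wedge^dN)$, the map $q_\sigma$ is contraction with
$q_\sigma(X)$.
\item $q_\sigma(X)=\det\bigl(p\,\varphi(R)\,s\bigr)^{-1}$.
\item If $\gamma_\sigma=0$, then $q_\sigma(X)=\Todd$.
\end{enumerate}
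\end{theorem}

Parts (1) and (3) together give the main theorem of \cite{Yu}. For the diagonal
embedding with $s(N)=\pr_2^*TX$, (A2) gives $R^\bot=\at_{TX}$ and $R^\top=0$. We
thus recover the following.

\begin{corollary}
For the diagonal $X\hookrightarrow X\times X$ with this splitting, $q_\sigma(X)$ is
the Todd class $\Td(X)=\det\varphi(\at_{TX})^{-1}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By \eqref{eq:kill} we have $(e^x)_{\Os_X}\circ r=r$, so the HKR isomorphism
takes $i^*r$ to the unit $\Os_X\to A$. Since $c$ is adjoint to
$i^*r\otimes1_\omega$, it follows that $I_{GV}(c)$ is the inclusion
$\omega\to A^\vee$. For $\beta:\Os_X[-n]\to\omega$, naturality now gives
$I_{GV}(c\circ i_*\beta)=\beta$ and $I_T(c\circ i_*\beta)=q_\sigma(X)\con\beta$.

(2) Write $q_\sigma(X)=\sum q_k$ with $q_k\in H^k(X,\wedge^kN^\vee)$, and put
$\rho=\sum(-1)^kq_k$. Let $\int:A\to A_d$ be the projection, and let
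$\mu:A\to A_d$ be the morphism $f\mapsto\int\rho f$. After transposing and
identifying $A_d\otimes\omega$ with $\Os_X$, the definition of $q_\sigma(X)$ reads
\[
  c=\mu(e^x)_\omega .
\]
On a local Koszul resolution, $c$ is the map $h_d$ from the proof of
Lemma~\ref{lem:HKR}. Hence the constant term of $\rho$ is $1$.

Using \eqref{eq:kill}, the naturality of $\eta$ and Proposition~\ref{prop:L}, we
find
\[
  0=\eta_{\Os_X}\circ c=(1_E\otimes\mu)(\eta\,e^x)_\omega
   =\bigl((1_E\otimes\mu)L\bigr)(e^x)_\omega .
\]
The same proposition gives
$(\kappa L)(e^x)_\omega=(x\,e^x)_\omega=\epsilon(e^x)_\omega$. By the uniqueness
in Lemma~\ref{lem:HKR},
\begin{equation}\label{eq:two}
  (1_E\otimes\mu)\circ L=0\qquad\text{and}\qquad\kappa\circ L=\epsilon
  \qquad\text{in }D(X).
\end{equation}

Choose Dolbeault representatives of $M$, $\ell$ and $\rho$. Locally
$L=\sum_j\xi^j\otimes L_j$ with $L_j=\sum_kM_{jk}\partial_k+\ell_j$, where the
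$M_{jk}$ are even and the $\ell_j$ are odd. As operators,
$L_j\xi^j+\xi^jL_j=M_{jj}$. Summing over $j$ and composing with $\mu$, we get
\[
  \sum_j\mu L_j\xi^j+\mu\circ\kappa L=\mu\circ\tr M .
\]
The first term is the image of the form
$(1_E\otimes\mu)L=\sum_j\xi^j\otimes\mu L_j$ under the holomorphic bundle map
$E\otimes\Homs(A,A_d)\to\Homs(A,A_d)$, $\xi\otimes T\mapsto(-1)^{|T|+1}T\circ\xi$.
It is therefore $\dbar$-exact by \eqref{eq:two}, and we obtain
$\mu\circ\epsilon=\mu\circ\tr M$ in $D(X)$.

Since $\epsilon$ is a derivation and equals $d$ on $A_d$, we have
$\int\rho\,\epsilon(f)=\int\bigl((d-\epsilon)\rho\bigr)f$. The pairing
$(g,f)\mapsto\int gf$ on $A$ is perfect, so
\begin{equation}\label{eq:ode}
  \epsilon(\rho)=(d-\tr M)\,\rho\qquad\text{in }\mathcal H .
\end{equation}
On the other hand, $\epsilon(a^k)=ka^k$ and $z\varphi'(z)=e^{-z}-\varphi(z)$. By
\eqref{eq:JM} this gives $\epsilon(J)=(M-1)J$, and Jacobi's formula yields
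\[
  \epsilon(\det J)=(\tr M-d)\det J .
\]
Thus $\epsilon(\rho\det J)=0$, so $\rho\det J$ equals its constant term $1$.
Finally $J^t=p\,\varphi(-R)\,s$, and passing from $\rho$ to $q_\sigma(X)$ replaces
$R$ by $-R$. This proves (2).

(3) By \eqref{eq:block}, \eqref{eq:tame} and induction on $k\ge1$, the first column
of $R^k$ has entries $(R^\bot)^k$ and $R^\top(R^\bot)^{k-1}$. Hence
$p\,\varphi(R)\,s=\varphi(R^\bot)$, and (3) follows from (2).
\end{proof}

\begin{remark}\label{rem:Yu}
In \cite{Yu}, the adjunction and the duality are realized by cochain maps $\pi_T$
and $\pi_{GV}$. The HKR map used there is the reduction $h$ modulo $\Is$ of a
Dolbeault--Koszul resolution of $i_*\Os_X$, and it agrees with ours. Indeed, modulo
$\Is^2$ the differential of that resolution is $\dbar+L'$ for a derivation
$L':A\to E\otimes A$ with Dolbeault coefficients, so $\eta_A\circ h=L'\circ h$ as
in the proof of Lemma~\ref{lem:HKR}. By construction, $L'-\delta$ sends the
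generators into the image of the Koszul homotopy, which $\kappa$ annihilates. Thus
$\kappa L'=\epsilon$, and the same recursion gives $h=(e^x)_{\Os_X}$.
\end{remark}

\section{The role of the class $\gamma_\sigma$}\label{sec:gamma}

Formula \eqref{eq:main} has the shape of the classical Jacobian
$\det\bigl(\pr_{\mathfrak m}\circ\varphi(\ad v)|_{\mathfrak m}\bigr)$ of the
exponential map of a reductive homogeneous space with
$\mathfrak g=\mathfrak m\oplus\mathfrak h$ (see \cite[Ch.~IV, \S4]{He} for
symmetric spaces). The determinant is inverted because $N[-1]$ is odd. The condition
$\gamma_\sigma=0$ allows one to move the projection inside $\varphi$. In general
$pR^2s=(R^\bot)^2+R_NR^\top$, so
\[
  q_\sigma(X)=\Todd-\tfrac16\tr(R_NR^\top)+(\text{terms of degree}\ge3).
\]

The correction can be nonzero. For the diagonal embedding, identify $N$ with $TX$
by $p(u_1,u_2)=u_2-u_1$, and for $t\in\mathbb C$ let $\sigma_t$ be the splitting
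$s(v)=(-tv,(1-t)v)$. With $\Theta=\at_{TX}$, the matrix $R$ acts by $-t\Theta$ on
$\pr_1^*TX$ and by $(1-t)\Theta$ on $\pr_2^*TX$. Hence
\[
  p\,\varphi(R)\,s=t\,\varphi(-t\Theta)+(1-t)\,\varphi\bigl((1-t)\Theta\bigr)
  =e^{t\Theta}\varphi(\Theta),
  \qquad q_{\sigma_t}(X)=e^{-t\tr\Theta}\,\Td(X).
\]
For $t=\frac12$ this is the $\hat A$-class of $X$, whereas $R^\bot=(1-2t)\Theta=0$
and so $\Td_{\sigma_t}(X/Y)=1$. The two classes differ when $X$ is a K3 surface.
Thus Theorem~\ref{thm:main}(3) is false without its hypothesis.

\end{document}
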